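\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the Kasatani-Takeyama theorem]
{A short proof of the Kasatani-Takeyama theorem on qKZ families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kasatani and Takeyama
that a joint eigenfunction of the $q$-Dunkl operators and suitable
Demazure-Lusztig operators generates a qKZ family.
One elementary lemma, applied twice, replaces the combinatorics of coset representatives.
We also derive their solutions of the qKZ equation at rational levels
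without using the theory of the wheel condition.
\end{abstract}

\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
39A13, 33D52, 20C08, 81R50.
}
\medskip

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of
Kasatani and Takeyama \cite[Theorem 3.6]{KT}, which turns eigenfunctions of the
$q$-Dunkl operators into solutions of the quantum Knizhnik-Zamolodchikov (qKZ) equation.

The qKZ equation is a system of difference equations due to
Frenkel and Reshetikhin \cite{FR}.
Following the work of Di Francesco and Zinn-Justin \cite{DZ} and of
Kasatani and Pasquier \cite{KP}, the paper \cite{KT} solves it by means of
{\it qKZ families}.
Such a family consists of Laurent polynomials $f_\epsilon$
indexed by the rearrangements $\epsilon$ of a word.
It obeys three relations: one for equal adjacent letters,
one for distinct adjacent letters, and one for the rotation of the word.
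The theorem says that every solution of a certain eigenvalue problem generates such a family.

Several proofs are available.
In \cite{KT} the relation for equal letters is obtained by moving a simple reflection
across a shortest coset representative.
For the rotation, two auxiliary permutations are introduced,
two length-additive factorizations are established,
and one auxiliary permutation is conjugated into the other.
Guo and Ram \cite[Proposition 1.2]{GR} give the most compact version of this argument
that we know, for Macdonald polynomials with dominant index.
It again uses the property of coset representatives,
a parabolic factorization and a conjugation by the long cycle.
Stokman \cite{S} extends the theorem to all root systems,
working with modules induced from parabolic subalgebras of the affine Hecke algebra.

Our argument runs as follows.
The relation for distinct letters holds by the definition of $f_\epsilon$.
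For each of the other two relations we consider the difference of its two sides.
These differences inherit the relation for distinct letters,
so if one of them vanishes then all do (Lemma \ref{lem:key}).
It remains to look at a single word, and there the relation is the hypothesis of the theorem.
The relation for equal letters, which comes before the rotation in \cite{KT, GR},
is now deduced from it.
The only fact needed about shortest permutations is that they are built up
by removing one descent at a time.
This fact and the computation at the single word are shared with \cite{KT, GR};
the latter also proves the converse of the theorem, see \cite[Section 1]{CMW}.
The simplification lies in the passage from one word to all words.

The chief application in \cite{KT} is the construction of solutions of level
$\frac{k+1}{r-1}-N$ \cite[Theorem 4.6]{KT}.
There the eigenfunction is supplied by Kasatani's theorem on the basis of
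the ideal defined by the wheel condition \cite[Theorem 3.11]{Kas}.
We prove directly the part that is needed (Lemma \ref{lem:special}),
so that the application also becomes self-contained.
The method of excluding poles by separating eigenvalues is that of \cite{FJMM, Kas},
and we claim only the short form of the argument.
Throughout, the only results quoted without proof are the standard relations
of the Hecke operators and of the $R$-matrix, and the standard properties of
non-symmetric Macdonald polynomials at generic parameters.

Section \ref{sec:qKZ} fixes the form of the qKZ equation.
In Section \ref{sec:family} we recall qKZ families and prove the main theorem,
Theorem \ref{thm:main}.
A reader interested only in that proof needs Section \ref{subsec:AHA},
Definition \ref{def:family} and Section \ref{subsec:main}.
Section \ref{sec:special} treats the special solutions.

\section{The qKZ equation}\label{sec:qKZ}

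Fix integers $n\ge N\ge 2$ and real numbers $0<q<1$ and $p>0$.
Let $V$ have the basis $v_0,\ldots,v_{N-1}$.
The operator $\bar R(z)$ on $V\otimes V$ fixes each $v_a\otimes v_a$, and for $a\ne b$
\[
\bar R(z)(v_a\otimes v_b)=\frac{q(1-z)}{1-q^2z}\,v_a\otimes v_b
+\frac{1-q^2}{1-q^2z}\,z^{\theta(a<b)}\,v_b\otimes v_a .
\]
Here $\theta$ takes the value $1$ on true statements and $0$ on false ones.
One has $\bar R_{12}(z)\bar R_{21}(z^{-1})=1$,
where subscripts indicate tensor factors. Put $R(z)=g(z)\bar R(z)$ with
\[
g(z)=q^{\frac1N-1}\prod_{j\ge0}
\frac{(1-q^{2Nj+2}z)(1-q^{2Nj+2N-2}z)}{(1-q^{2Nj}z)(1-q^{2Nj+2N}z)} .
\]
Given non-zero parameters $\kappa_1,\ldots,\kappa_{N-1}$, set $\kappa_0=\kappa_N=1$
and $\Gamma v_a=(\kappa_{a+1}/\kappa_a)v_a$.
A $V^{\otimes n}$-valued function $G$ solves the qKZ equation if, for $1\le m\le n$,
\begin{equation}\label{eq:qKZ}
\begin{split}
G(\ldots,pz_m,\ldots)={}&R_{m,m-1}(pz_m/z_{m-1})\cdots R_{m,1}(pz_m/z_1)\,\Gamma_m\\
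&\times R_{n,m}(z_n/z_m)^{-1}\cdots R_{m+1,m}(z_{m+1}/z_m)^{-1}\,G(z_1,\ldots,z_n).
\end{split}
\end{equation}
The level $\ell$ is defined by $p=q^{2(N+\ell)}$.

\section{qKZ families}\label{sec:family}

\subsection{Operators of the affine Hecke algebra}\label{subsec:AHA}

In this subsection and in Section \ref{subsec:main}, the parameters $t^{1/2}$ and $p$
are arbitrary non-zero scalars or indeterminates.
Let $P_n$ be the space of Laurent polynomials in $z_1,\ldots,z_n$,
and let $\tau_i$ exchange $z_i$ and $z_{i+1}$. The operators
\begin{gather*}
T_i=t^{1/2}\tau_i+\frac{t^{1/2}-t^{-1/2}}{z_i/z_{i+1}-1}(\tau_i-1)\qquad(1\le i\le n-1),\\
(\omega f)(z_1,\ldots,z_n)=f(pz_n,z_1,\ldots,z_{n-1})
\end{gather*}
are invertible on $P_n$.
They satisfy $(T_i-t^{1/2})(T_i+t^{-1/2})=0$ and
\begin{equation}\label{eq:rel}
\begin{gathered}
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_i\,\omega=\omega\,T_{i+1}\qquad(1\le i\le n-2),\\
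T_iT_j=T_jT_i\qquad(|i-j|>1),
\end{gathered}
\end{equation}
see \cite{MN}.
For $w\in S_n$ with a reduced expression $s_{i_1}\cdots s_{i_l}$
we write $T_w=T_{i_1}\cdots T_{i_l}$, which depends only on $w$.
The $q$-Dunkl operators are
\[
Y_j=T_j\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{j-1}^{-1}\qquad(1\le j\le n).
\]

\subsection{From a qKZ family to a solution}

Take positive integers $d_0,\ldots,d_{N-1}$ with sum $n$,
and let $I$ be the set of rearrangements of the word
\[
\delta=(0^{d_0},1^{d_1},\ldots,(N-1)^{d_{N-1}}).
\]
Permutations act on the positions of a word, and juxtaposition denotes concatenation.
We put $\eta=t^{1/2}$ for the sign $(+)$ and $\eta=-t^{-1/2}$ for the sign $(-)$.

\begin{defn}[\cite{KT}]\label{def:family}
A family $\{f_\epsilon\}_{\epsilon\in I}$ in $P_n$ is a {\it qKZ family}
of the given sign, with exponents $c_0,\ldots,c_{N-1}$, if
\begin{align}
T_if_\epsilon&=\eta f_\epsilon&&\text{when }\epsilon_i=\epsilon_{i+1},\tag{Q1}\\
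T_if_\epsilon&=f_{s_i\epsilon}&&\text{when }\epsilon_i>\epsilon_{i+1},\tag{Q2}\\
\omega f_{au}&=c_af_{ua}&&\text{when $a$ is a letter and }ua\in I.\tag{Q3}
\end{align}
\end{defn}

The next statement is \cite[Proposition 3.4]{KT}.
It plays no role in the proof of the main theorem,
and we reproduce the calculation only for use in Section \ref{sec:special}.
Let $\eta=q$, and let the exponents be non-zero.
Choose $C$ with $C^N=c_0\cdots c_{N-1}$, and put
\begin{equation}\label{eq:kappa}
\kappa_j=c_0\cdots c_{j-1}\,C^{-j},\qquad
\phi(z)=\frac{qz-q^{-1}}{t^{1/2}z-t^{-1/2}},\qquad
\psi(z)=\frac{g(z)}{\phi(z)} .
\end{equation}
Suppose that $\alpha$, $\beta$ and $h(z)$ satisfy
\[
p^\alpha=C^{-1}\psi(0)^{-n-1},\qquad p^\beta=\psi(0)^2,\qquad
\frac{h(z)}{h(z/p)}=\frac{\psi(z)}{\psi(0)} .
\]
For $p<1$ one may take $h(z)=\prod_{j\ge1}\psi(0)/\psi(p^jz)$.

\begin{prop}\label{prop:solution}
For a qKZ family $\{f_\epsilon\}$ set
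\[
K=\prod_{a=1}^nz_a^{\alpha+\beta a}\prod_{a<b}h(z_b/z_a),\qquad
F=\sum_{\epsilon\in I}f_\epsilon\,v_{\epsilon_1}\otimes\cdots\otimes v_{\epsilon_n}.
\]
Then $G=KF$ solves \eqref{eq:qKZ}.
\end{prop}

\begin{proof}
Write $z=z_i/z_{i+1}$ and $\xi=t^{1/2}-t^{-1/2}=q-q^{-1}$.
The definition of $T_i$ says that $(t^{1/2}z-t^{-1/2})\tau_i=(z-1)T_i+\xi$.
By (Q1), (Q2) and the quadratic relation, the right hand side sends $f_\epsilon$ to
$(qz-q^{-1})f_\epsilon$ if $\epsilon_i=\epsilon_{i+1}$, and to
$(z-1)f_{s_i\epsilon}+\xi z^{\theta(\epsilon_i<\epsilon_{i+1})}f_\epsilon$ otherwise.
This gives the first of the identities
\[
\tau_iF=\phi(z)P_{i,i+1}\bar R_{i,i+1}(z)F,\qquad
\omega F=C\,P_{1,2}\cdots P_{n-1,n}\Gamma_nF,
\]
where $P$ is the flip of two factors. The second one is (Q3).

Use them to move $z_m$ to the last place, to rotate it into the first place as $pz_m$,
and to move $pz_m$ to the $m$-th place.
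Since $\phi(z)\phi(z^{-1})=1$, we find that $F$ satisfies \eqref{eq:qKZ}
with $\phi\bar R$ in place of $R$ and with an extra factor $C$ on the right.
The substitution $z_m\mapsto pz_m$ multiplies $K$ by
\[
C^{-1}\prod_{a<m}\psi(pz_m/z_a)\prod_{b>m}\psi(z_b/z_m)^{-1},
\]
which removes $C$ and turns each $\phi\bar R$ into $R$.
\end{proof}

\subsection{From an eigenfunction to a qKZ family}\label{subsec:main}

For $\epsilon\in I$ let $w_\epsilon$ be the shortest permutation with
$w_\epsilon\epsilon=\delta$.
It sorts $\epsilon$ while keeping equal letters in their order,
so its length is the number of pairs $a<b$ with $\epsilon_a>\epsilon_b$.

\begin{thm}[{\cite[Theorem 3.6]{KT}}]\label{thm:main}
Let $E\in P_n$ satisfy
\begin{align}
Y_jE&=\chi_jE\qquad(1\le j\le n),\label{eq:Y}\\
T_iE&=\eta E\qquad\ \,\text{whenever }\delta_i=\delta_{i+1}.\label{eq:T}
\end{align}
Then the polynomials $f_\epsilon=T_{w_\epsilon}^{-1}E$ form a qKZ family with exponents
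\[
c_a=\eta^{d_a-1}\chi_{d_0+\cdots+d_a}\qquad(0\le a\le N-1).
\]
\end{thm}

The proof uses the following observation twice.

\begin{lem}\label{lem:key}
Let $D_u\in P_n$ be indexed by the rearrangements $u$ of a word of length at most $n$,
and suppose that $T_iD_u=D_{s_iu}$ whenever $u_i>u_{i+1}$.
If one $D_u$ is zero, then all are.
\end{lem}

\begin{proof}
Since $T_i$ is invertible, exchanging two adjacent distinct letters of $u$
does not affect whether $D_u=0$. Such exchanges connect all rearrangements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $E\ne0$. Then every $c_a$ is non-zero, because the $Y_j$ are invertible.
\smallskip

{\it Relation} (Q2).
If $\epsilon_i>\epsilon_{i+1}$, then $w_\epsilon=w_{s_i\epsilon}s_i$ and the lengths add.
Hence $T_{w_\epsilon}=T_{w_{s_i\epsilon}}T_i$, which gives (Q2).
\smallskip

{\it Relation} (Q3).
Fix a letter $a$ and put
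\[
D_u=\omega f_{au}-c_af_{ua}\qquad(ua\in I).
\]
By (Q2) and $T_i\omega=\omega T_{i+1}$, Lemma \ref{lem:key} applies.
So it suffices to treat the word $u$ obtained from $\delta$ by deleting its last $a$,
which stands in position $j=d_0+\cdots+d_a$.
In $\delta$ this letter has only larger letters to its right.
To its left it has $d_a-1$ equal letters and, beyond them, smaller ones.
Thus (Q2) and \eqref{eq:T} give
\[
T_j\cdots T_{n-1}f_{ua}=E,\qquad
T_1^{-1}\cdots T_{j-1}^{-1}E=\eta^{1-d_a}f_{au}.
\]
Therefore $T_j\cdots T_{n-1}D_u=\eta^{d_a-1}Y_jE-c_aE=0$, and $D_u=0$.
\smallskip

{\it Relation} (Q1).
Fix a letter $a$ with $d_a\ge2$ and put
\[
D'_u=(T_{n-1}-\eta)f_{uaa}\qquad(uaa\in I).
\]
By (Q2), Lemma \ref{lem:key} applies, since $T_{n-1}$ commutes with $T_1,\ldots,T_{n-3}$.
Let $\epsilon=xaay$, with the displayed pair in positions $i,i+1$, and with $y=y_1\cdots y_m$.
Then $\omega^mT_{n-1}=T_i\omega^m$, so (Q3) gives
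\[
\omega^mD'_{yx}=c_{y_1}\cdots c_{y_m}\,(T_i-\eta)f_\epsilon .
\]
For $\epsilon=\delta$ the right hand side is zero by \eqref{eq:T}.
Hence all $D'_u$ are zero, and the same identity gives (Q1) for every $\epsilon$.
\end{proof}

\begin{rem}
We used neither the quadratic relation nor the commutativity of the $Y_j$.
The proof works for any $\eta\neq0$ and any vector space with invertible operators
satisfying \eqref{eq:rel}, for instance a space of meromorphic functions.
\end{rem}

\section{Special solutions}\label{sec:special}

By Theorem \ref{thm:main} and Proposition \ref{prop:solution},
a solution of \eqref{eq:Y} and \eqref{eq:T} with $\eta=q$
yields a solution of the qKZ equation. We now produce such eigenfunctions.

\subsection{Macdonald polynomials at generic parameters}

For $\lambda\in\Z^n$ put $x(\lambda)_a=\lambda_a-a/n$.
These $n$ numbers are distinct.
Let $\rho(\lambda)$ be the rearrangement of
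$(\frac{n-1}2,\frac{n-3}2,\ldots,-\frac{n-1}2)$
whose entries are in the same relative order as those of $x(\lambda)$, and set
$y_a(\lambda)=t^{\rho(\lambda)_a}p^{\lambda_a}$.
For $\nu$ and $\lambda$ with the same sum, write $\nu\prec\lambda$
if the decreasing rearrangement of $\nu$ is strictly below that of $\lambda$ in dominance order,
or if these rearrangements agree and $\nu$ is strictly below $\lambda$.
Only finitely many $\nu$ satisfy $\nu\prec\lambda$.

We recall three standard facts, valid over $\C(t^{1/2},p)$;
see \cite{Ma, MN} and, for these conventions, \cite[Section 2]{Kas}.
First, there are Laurent polynomials $E_\lambda$ with
\begin{equation}\label{eq:Mac}
Y_aE_\lambda=y_a(\lambda)E_\lambda,\qquad
E_\lambda\in z^\lambda+\operatorname{span}\{z^\nu\mid\nu\prec\lambda\}.
\end{equation}
Second, $T_iE_\lambda=t^{1/2}E_\lambda$ if $\lambda_i=\lambda_{i+1}$.
Third, if $\lambda_i>\lambda_{i+1}$ and $\gamma=y_{i+1}(\lambda)/y_i(\lambda)$, then
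\begin{equation}\label{eq:TE}
T_iE_\lambda=t^{-1/2}\frac{(t\gamma-1)(t^{-1}\gamma-1)}{(\gamma-1)^2}E_{s_i\lambda}
-\frac{t^{1/2}-t^{-1/2}}{\gamma-1}E_\lambda .
\end{equation}

The first two facts settle the generic case.
If $\lambda_i=\lambda_{i+1}$ whenever $\delta_i=\delta_{i+1}$,
then $E_\lambda$ generates a qKZ family of sign $(+)$.
If $n=N$, condition \eqref{eq:T} is void and either sign may be used.

\subsection{Specialized parameters}

Fix integers $1\le k\le\min\{n-1,N\}$ and $r\ge2$ such that
$k+1$ and $r-1$ are coprime. We specialize
\begin{equation}\label{eq:spec}
t^{1/2}=-q^{-1},\qquad p=q^{2(k+1)/(r-1)} .
\end{equation}
For integers $e$ and $e'$ we then have $t^ep^{e'}=1$
exactly when $(e,e')\in\Z\,(k+1,r-1)$.

Call $\mu\in\Z^n$ {\it admissible} if $\rho(\mu)_b-\rho(\mu)_a=k$ implies
$x(\mu)_b-x(\mu)_a>r-1$. This is a rewording of the condition in \cite{Kas, KT}.
Adding such inequalities, we obtain for every integer $d\ge1$
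\begin{equation}\label{eq:gap}
\rho(\mu)_b-\rho(\mu)_a\ge kd\quad\Longrightarrow\quad x(\mu)_b-x(\mu)_a>(r-1)d .
\end{equation}
Call $\mu$ {\it tight at $i$} if
$\rho(\mu)_i-\rho(\mu)_{i+1}=k$ and $\mu_i-\mu_{i+1}=r-1$.

\begin{lem}\label{lem:special}
If $\mu$ is admissible, then $E_\mu$ has no pole at \eqref{eq:spec}.
If moreover $\mu$ is tight at $i$, then $T_iE_\mu=-t^{-1/2}E_\mu$ at \eqref{eq:spec}.
\end{lem}

\begin{proof}
Let $\lambda=\mu$ or, in the tight case, $\lambda=s_i\mu$.
In the second case $\rho(\lambda)=s_i\rho(\mu)$.
The conclusion of \eqref{eq:gap} depends only on $\mu_b-\mu_a$ and on whether $b<a$,
and $s_i$ preserves the order of every pair of positions other than $\{i,i+1\}$.
So in both cases \eqref{eq:gap} holds for $\lambda$,
with the sole possible exception $(a,b,d)=(i,i+1,1)$.

We claim that $y(\nu)=y(\lambda)$ at \eqref{eq:spec} forces $\nu=\lambda$.
The equality means that
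\[
\rho(\nu)=\rho(\lambda)+(k+1)m,\qquad \nu=\lambda+(r-1)m
\]
for some $m\in\Z^n$, and the first equation gives $\sum_am_a=0$.
List the indices $a$ in decreasing order of $\rho(\nu)_a$.
Along this list $m_a$ starts with a value $\ge0$ and ends with a value $\le0$.
If $b$ immediately follows $a$ and $d=m_a-m_b\ge1$, then
\begin{align*}
\rho(\lambda)_b-\rho(\lambda)_a&=(k+1)d-1\ge kd,\\
x(\lambda)_b-x(\lambda)_a&=x(\nu)_b-x(\nu)_a+(r-1)d<(r-1)d,
\end{align*}
so we are in the exceptional case.
Thus $m_a$ decreases at most once along the list, and only by $1$.
With its given ends, it would have to decrease by at least $2$ in total
in order to take both signs.
Since its sum is zero, $m=0$, and the claim follows.

For each $\nu\prec\lambda$ choose an index $a=a(\nu)$ with
$y_a(\nu)\ne y_a(\lambda)$ at \eqref{eq:spec}.
By \eqref{eq:Mac}, the difference $z^\lambda-E_\lambda$ is a linear combination
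of the $E_\nu$ with $\nu\prec\lambda$. Hence
\[
E_\lambda=\prod_{\nu\prec\lambda}
\frac{Y_{a(\nu)}-y_{a(\nu)}(\nu)}{y_{a(\nu)}(\lambda)-y_{a(\nu)}(\nu)}\;z^\lambda ,
\]
and this has no pole.
In the tight case we may therefore specialize \eqref{eq:TE} for $E_\mu$.
There $\gamma=t^{-k}p^{-(r-1)}$ becomes $t$,
so the first term vanishes and the second is $-t^{-1/2}E_\mu$.
\end{proof}

It remains to describe the indices $\mu$ used in \cite{KT}.
Take $\lambda\in\Z^n$ with
\[
\lambda_1\ge\cdots\ge\lambda_k\ge\lambda_1-(r-1),\qquad
\lambda_{s+k}=\lambda_s-(r-1)\quad(1\le s\le n-k),
\]
and cut it into the $k$ {\it strings} $(\lambda_j,\lambda_{j+k},\lambda_{j+2k},\ldots)$, $1\le j\le k$.
Let $\mu$ be the concatenation of the strings in increasing order of their first entries,
ties being broken by increasing $j$.
Let $(d_0,\ldots,d_{N-1})$ be any refinement of the sequence of their lengths,
taken in this order.

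\begin{thm}[{\cite[Theorem 4.6]{KT}}]\label{thm:special}
At \eqref{eq:spec} the polynomial $E_\mu$ is well defined
and generates a qKZ family of sign $(-)$ with exponents $c_a=(-1)^{n-1}q^{A_a}$, where
\[
A_a=d_a-1-2\rho(\mu)_j+\frac{2(k+1)}{r-1}\,\mu_j,\qquad j=d_0+\cdots+d_a .
\]
It therefore gives a solution of the qKZ equation of level $\frac{k+1}{r-1}-N$,
whose parameters are given by \eqref{eq:kappa} with
$C=(-1)^{n-1}q^{(A_0+\cdots+A_{N-1})/N}$.
\end{thm}

\begin{proof}
The sequence $\lambda$ is weakly decreasing.
If $\lambda_s=\lambda_{s+1}$, then the entry $\lambda_s$ stands to the left of
$\lambda_{s+1}$ in $\mu$.
Indeed, for $k\nmid s$ their strings have equal first entries and consecutive numbers,
while for $k\mid s$ we have $\lambda_k=\lambda_1-(r-1)<\lambda_1$.
So $\rho(\mu)$ takes its $s$-th largest value at the position of $\lambda_s$.

It follows that the pairs with $\rho(\mu)_b-\rho(\mu)_a=k$
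are exactly the pairs $(b,a)=(i,i+1)$ inside a string.
For these $x(\mu)_i-x(\mu)_{i+1}=r-1+1/n$.
Hence $\mu$ is admissible, and it is tight at every $i$ with $\delta_i=\delta_{i+1}$.
By Lemma \ref{lem:special}, $E_\mu$ satisfies \eqref{eq:Y} and \eqref{eq:T}
with $\eta=-t^{-1/2}=q$ and $\chi_j=y_j(\mu)$.
Now apply Theorem \ref{thm:main} and Proposition \ref{prop:solution},
noting that $2\rho(\mu)_j\equiv n-1\pmod 2$.
\end{proof}

\begin{thebibliography}{FJMM}

\bibitem[CMW]{CMW}
S.~Corteel, O.~Mandelshtam and L.~Williams,
From multiline queues to Macdonald polynomials via the exclusion process,
{\it Amer. J. Math.} {\bf 144} (2022), 395--436; arXiv:1811.01024.

\bibitem[DZ]{DZ}
P.~Di Francesco and P.~Zinn-Justin,
The quantum Knizhnik-Zamolodchikov equation, generalized Razumov-Stroganov sum rules
and extended Joseph polynomials,
{\it J. Phys. A} {\bf 38} (2005), L815--L822.

\bibitem[FJMM]{FJMM}
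B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials,
{\it Int. Math. Res. Not.} (2003), 1015--1034; arXiv:math/0209042.

\bibitem[FR]{FR}
I.~B.~Frenkel and N.~Yu.~Reshetikhin,
Quantum affine algebras and holonomic difference equations,
{\it Comm. Math. Phys.} {\bf 146} (1992), 1--60.

\bibitem[GR]{GR}
W.~Guo and A.~Ram,
Comparing formulas for type $GL_n$ Macdonald polynomials: Supplement,
arXiv:2104.04578.

\bibitem[Kas]{Kas}
M.~Kasatani,
Subrepresentations in the polynomial representation of the double affine Hecke algebra
of type $GL_n$ at $t^{k+1}q^{r-1}=1$,
{\it Int. Math. Res. Not.} (2005), 1717--1742; arXiv:math/0501272.

\bibitem[KP]{KP}
M.~Kasatani and V.~Pasquier,
On polynomials interpolating between the stationary state of a $O(n)$ model
and a Q.H.E. ground state,
{\it Comm. Math. Phys.} {\bf 276} (2007), 397--435.

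\bibitem[KT]{KT}
M.~Kasatani and Y.~Takeyama,
The quantum Knizhnik-Zamolodchikov equation and non-symmetric Macdonald polynomials,
{\it Funkcial. Ekvac.} {\bf 50} (2007), 491--509; arXiv:math/0608773.
Statement numbers refer to the arXiv version.

\bibitem[Ma]{Ma}
I.~G.~Macdonald,
{\it Affine Hecke algebras and orthogonal polynomials},
Cambridge Tracts in Mathematics {\bf 157}, Cambridge University Press, 2003.

\bibitem[MN]{MN}
K.~Mimachi and M.~Noumi,
A reproducing kernel for nonsymmetric Macdonald polynomials,
{\it Duke Math. J.} {\bf 91} (1998), 621--634; arXiv:q-alg/9610014.

\bibitem[S]{S}
J.~V.~Stokman,
Quantum affine Knizhnik-Zamolodchikov equations and quantum spherical functions, I,
{\it Int. Math. Res. Not.} (2011), 1023--1090; arXiv:1001.2645.

\end{thebibliography}

\end{document}
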